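\documentclass[reqno,11pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{notation}{Notation}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\irr}{\mathrm{irr}}
\newcommand{\sirr}{\mathrm{stab.irr}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Halt}{\mathcal{H}}

\begin{document}

\title{The degree of irrationality cannot be approximated}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
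The gonality of a curve can be computed from its equations.
For a variety $X$ of dimension $n$, the corresponding invariant is the degree of irrationality, the least degree of a dominant rational map $X\dashrightarrow\PP^n$.
We prove that no algorithm approximates it within a constant factor, or even within a small fixed power, on smooth projective varieties of general type defined over $\QQ$.
The same holds for the stable degree of irrationality.
The proof rests on towers of hypersurface fibrations whose degree of irrationality changes by an exponentially large factor according to whether a given projective scheme over a function field has a rational point.
\end{abstract}

\maketitle

\section{Introduction}

The gonality of a smooth projective curve is the least degree of a non-constant map from the curve to $\PP^1$.
Pencils of a given degree form a bounded family, so the gonality of a curve defined over $\overline{\QQ}$ can be determined in finitely many steps; see \cite{SSW} for an algorithm.

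For a complex variety $X$ of dimension $n$, one considers the \emph{degree of irrationality}
\[
\irr(X):=\min\left\{\deg f \,\left|\, f\colon X\dashrightarrow \PP^n \text{ dominant}\right.\right\}
\]
and its stable version $\sirr(X):=\min_{e\geq 0}\irr(X\times\PP^e)\leq \irr(X)$.
Exact values are known for a few classes of varieties, notably for very general hypersurfaces of large degree \cite{BCD,BDELU}.
Much recent work determines these invariants up to a multiplicative error.
This has been achieved for high multiples of an ample divisor \cite{LSU} and for general complete intersections of large multidegree \cite{LSU,CCZ}, and we refer to \cite{CM} for a survey.
In all these cases the lower bound comes from the positivity of the canonical bundle.

It is then natural to ask whether some general procedure yields the order of magnitude of $\irr(X)$, at least when $X$ is of general type.
Upper bounds present no difficulty in principle: if $X$ is defined over $\overline\QQ$, one can list the rational maps $X\dashrightarrow\PP^n$ defined over $\overline\QQ$, and a map of minimal degree eventually appears.
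Moreover, varieties of general type are well behaved from the algorithmic point of view.
They are never rational, and birational equivalence among them is decidable (see \cite{T}, and \cite{P1} for a survey of decision problems).

We show that nevertheless no such procedure exists.

\begin{theorem}\label{theorem APPROXIMATION}
There is a constant $\varepsilon>0$ with the following property.
Let $C\geq 1$, and let $n$ be sufficiently large with respect to $C$.
Then no algorithm assigns to every smooth projective $n$-fold $X$ of general type defined over $\QQ$ a positive integer $A(X)$ such that
\[
A(X)\leq \irr(X)\leq C\cdot A(X)^{1+\varepsilon}.
\]
The same is true with $\sirr(X)$ in place of $\irr(X)$.
\end{theorem}

In other words, every computable lower bound for the degree of irrationality falls short of the true value by a power on some variety of general type.
The theorem follows from a reduction of the halting problem with an explicit gap.
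We denote by $\Halt\subset\NN$ the halting set, which is recursively enumerable and not recursive.

\begin{theorem}\label{theorem GAP}
There is an integer $N\geq 2$ such that the following holds for all integers $\delta\geq N+3$, $s\geq 1$ and $n\geq 2+s(N-1)$.
One can compute from $a\in\NN$ a smooth projective $n$-fold $X_a$ of general type, defined over $\QQ$, such that
\begin{itemize}
\item[(1)] $\irr(X_a)\leq 4\,\delta^s$ if $a\in\Halt$;
\item[(2)] $\sirr(X_a)\geq (2\delta-2N-2)^s$ if $a\notin\Halt$.
\end{itemize}
\end{theorem}

The geometric content of the paper lies in the next result, which involves no logic.
It says that the degree of irrationality detects rational points over function fields.
We recall that every projective scheme is cut out by quadrics in a suitable embedding.

\begin{theorem}\label{theorem TOWER}
Let $B$ be a smooth projective variety of positive dimension with function field $K$.
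Let $V\subset\PP^{N-1}_K$ be the zero locus of finitely many quadratic forms, where $N\geq 2$.
For all integers $\delta\geq N+3$ and $s\geq 1$ there is a smooth projective variety $X$ of general type and of dimension $\dim B+s(N-1)$ such that
\begin{itemize}
\item[(1)] $\irr(X)\leq \delta^s\,\irr(B)$ if $V(K)\neq\emptyset$;
\item[(2)] $\sirr(X)\geq (2\delta-2N-2)^s$ if $V(K)=\emptyset$.
\end{itemize}
If $B$ is defined over $\QQ$ and the forms have coefficients in $\QQ(B)$, then $X$ can be taken over $\QQ$, and a single algorithm produces it from $B$, the forms, $\delta$ and $s$.
\end{theorem}

\smallskip
Let us describe the case $s=1$.
If $q=(q_1,\ldots,q_c)$ are the quadratic forms, the generic fibre of $X\longrightarrow B$ is a hypersurface of degree $\delta$ in the graph $\{(z,q(z))\}\subset\Aff_K^{N+c}$.
The lines on this graph lie over the lines of $\Aff^N$ whose direction belongs to $V$.
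Hence a $K$-point of $V$ gives a projection of degree at most $\delta$.
Conversely, for a map of small degree to projective space, the points of a fibre lying over the same point of $B$ must be collinear.
The line they span lies on the graph, so its direction is a point of $V$ over a certain function field, and this point specializes to a $K$-point.
Thus the degree almost doubles when $V(K)=\emptyset$.
We prove this in a form which can be iterated, so that the factors multiply along a tower.

The passage from vanishing traces of holomorphic forms \cite{Mu} to the Cayley--Bacharach condition, and then to collinearity, is due to Lopez and Pirola \cite{LP}, Bastianelli \cite{B}, and Bastianelli, Cortini and De Poi \cite{BCD}.
The closest earlier result to Theorem \ref{theorem TOWER} is \cite[Theorem A]{LSU}.
It relates the degree of irrationality of a high multiple of an ample divisor to the fibrations of the ambient variety in curves of minimal degree, and it is applied there to complete intersections of unbalanced degrees.
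Canonical forms coming from the base of a fibration are used by Lee and Zhang \cite{LZ} for elliptic surfaces.
Graphs of quadrics as varieties with a prescribed family of lines appear, for instance, in \cite{LM}.

To pass from Theorem \ref{theorem TOWER} to Theorem \ref{theorem GAP} we use Hilbert's tenth problem.
Kim and Roush \cite{KR} proved that it is undecidable over $\CC(t_1,t_2)$, and Eisentr\"ager \cite{E} extended this to all complex function fields of transcendence degree at least two.
Their statements concern affine equations, whereas we need closed subschemes of a fixed projective space.
We therefore adapt their argument, and give it in full.

The integer $N$ obtained in this way is large and $\varepsilon$ is small, so our results say nothing in low dimension.
Furthermore, the dimension in Theorem \ref{theorem APPROXIMATION} grows with $C$, which leaves the following.

\begin{question}
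For fixed $n$, can the degree of irrationality of $n$-folds of general type be approximated within a factor depending only on $n$?
\end{question}

\smallskip
In Section \ref{section TRACES} we prove the lower bound for one step of the tower.
Section \ref{section POINTS} encodes the halting problem in projective schemes over the function field of an abelian surface.
In Section \ref{section TOWERS} we construct the towers, prove the three theorems and add some remarks.

\begin{notation}
Varieties are irreducible and defined over $\CC$, unless another field is specified.
A variety \emph{defined over} $\QQ$ is given to an algorithm by equations with rational coefficients, but its invariants are always those of the complex variety.
A rational differential form on a smooth projective variety is \emph{regular} if it has no poles.
We write $FF'$ for the compositum of two subfields of a given field.
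\end{notation}

\section{Null traces on fibrations in hypersurfaces}\label{section TRACES}

We begin with two known facts.
The first is the vanishing of the trace (cf. \cite[Section 2]{Mu}), which we state in terms of fields.

\begin{lemma}\label{lemma TRACE}
Let $k=\CC(t_1,\ldots,t_m)$, let $Y$ be a smooth projective variety whose function field is a finite extension of $k$, and let $\eta$ be a regular $p$-form on $Y$, with $p\geq 1$.
Then
\[
\sum_{\sigma}\sigma^*\eta=0\qquad\text{in }\Omega^p_{\overline{k}/\CC},
\]
where $\sigma$ runs over the $k$-embeddings $\CC(Y)\longrightarrow\overline{k}$.
\end{lemma}
\begin{proof}
We may assume that the extension is induced by a morphism $Y\longrightarrow\PP^m$.
The sum is Galois invariant, so it is a rational $p$-form on $\PP^m$.
Outside a subset of codimension two in $\PP^m$, the morphism is finite and is given in local analytic coordinates by $(w_1,\ldots,w_m)\mapsto(w_1^e,w_2,\ldots,w_m)$.
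A holomorphic form which is invariant under multiplication of $w_1$ by the $e$-th roots of unity is the pullback of a holomorphic form.
Thus the sum is regular on $\PP^m$, and hence it is zero.
\end{proof}

A finite set $Z$ in a projective space satisfies the \emph{Cayley--Bacharach condition in degree} $r$ if every form of degree $r$ which vanishes at all but one point of $Z$ vanishes on $Z$.

\begin{lemma}[{\cite[Lemma 2.4]{BCD}}]\label{lemma COLLINEAR}
Let $M\geq 2$, and let $Z\subset\PP^M$ be a non-empty finite set satisfying the Cayley--Bacharach condition in degree $r\geq 1$.
Then $|Z|\geq r+2$, and $Z$ is contained in a line if $|Z|\leq 2r+1$.
\end{lemma}

We shall apply this lemma over the algebraic closure of a complex function field.
This is legitimate because such a field is abstractly isomorphic to $\CC$.

\smallskip
Now let $S\subset\PP^e$ be a smooth projective variety of positive dimension, not contained in the hyperplane at infinity.
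Put $K=\CC(S)$ and let $y=(y_1,\ldots,y_e)\in K^e$ be the affine coordinates.
Fix quadratic forms $q_1,\ldots,q_c$ in $N\geq 2$ variables with coefficients in $K$, and let $V\subset\PP^{N-1}_K$ be their zero locus.
We set $M=N+c$ and
\begin{equation}\label{equation U}
u=(u_1,\ldots,u_M):=\big(z_1,\ldots,z_N,\,q_1(z),\ldots,q_c(z)\big).
\end{equation}

\begin{definition}\label{definition POSITIVE}
Let $X$ be a smooth projective variety with a surjective morphism to $S$, and let $z_1,\ldots,z_N$ be generators of the field $\CC(X)$ over $K$.
Given integers $\mu,r\geq 1$, we say that $X$ is $(\mu,r)$-\emph{positive over} $S$ if there is a non-zero form $\omega$ of top degree on $X$ such that
\[
a(y)\,G(u)\,\omega
\]
is regular for all complex polynomials $a$ and $G$ with $\deg a\leq\mu$ and $\deg G\leq r$.
\end{definition}

Such a variety is of general type, because the functions $y_i$ and $z_j$ are ratios of regular forms of top degree and they generate $\CC(X)$.

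In the next statement the rational field $k$ may have larger transcendence degree than $\CC(X)$.
This will allow us to apply it at every level of a tower.

\begin{theorem}\label{theorem ONE STEP}
Let $X$ be $(\mu,r)$-positive over $S$, and let $F$ be a finitely generated extension of $\CC(X)$ such that $V(F)=\emptyset$.
Let $k\subset F$ be a purely transcendental extension of $\CC$ with $[F:k]<\infty$.
If $[kK:k]\leq\mu$, then
\[
[k\,\CC(X):kK]\geq 2r+2.
\]
\end{theorem}
\begin{proof}
Let $\overline{k}$ be an algebraic closure of $F$.
Let $\Sigma$ be the set of $k$-embeddings $k\,\CC(X)\longrightarrow\overline{k}$, and let $\Sigma_0\subset\Sigma$ consist of those which restrict to the identity on $K$.
Then $|\Sigma_0|=[k\,\CC(X):kK]$.

Regular forms on $X$ pull back to regular forms on a smooth projective model of $k\,\CC(X)$.
Therefore Lemma \ref{lemma TRACE} gives
\begin{equation}\label{equation TRACE}
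\sum_{\sigma\in\Sigma}a\big(\sigma(y)\big)\,G\big(\sigma(u)\big)\,\sigma^*\omega=0
\end{equation}
whenever $\deg a\leq\mu$ and $\deg G\leq r$.
This is an identity in a vector space over $\overline{k}$, and by linearity it remains true when $a$ and $G$ have coefficients in $\overline{k}$.
Moreover, each vector $\sigma^*\omega$ is non-zero, since field extensions in characteristic zero are separable.

As $y$ generates $K$ over $\CC$, the points $\sigma(y)\in\overline{k}^{\,e}$ take exactly $[kK:k]\leq\mu$ distinct values, and $\sigma(y)=y$ if and only if $\sigma\in\Sigma_0$.
Take for $a$ a product of at most $\mu-1$ affine linear polynomials which vanishes at all these values except $y$.
Then (\ref{equation TRACE}) becomes
\[
\sum_{\sigma\in\Sigma_0}G\big(\sigma(u)\big)\,\sigma^*\omega=0\qquad\text{for }\deg G\leq r.
\]
The points $\sigma(z)$ with $\sigma\in\Sigma_0$ are pairwise distinct, because $z$ generates $k\,\CC(X)$ over $kK$.
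It follows that
\[
Z:=\{\sigma(u)\,|\,\sigma\in\Sigma_0\}\subset\Aff^M(\overline{k})\subset\PP^M(\overline{k})
\]
has cardinality $|\Sigma_0|$ and satisfies the Cayley--Bacharach condition in degree $r$.

Suppose that $|Z|\leq 2r+1$.
By Lemma \ref{lemma COLLINEAR}, the set $Z$ consists of at least three points of an affine line $\ell\subset\Aff^M$.
Denote by $(\zeta_1,\ldots,\zeta_N,w_1,\ldots,w_c)$ the coordinates of $\Aff^M$.
The elements of $\Sigma_0$ fix the coefficients of the $q_j$, so $Z$ lies on each of the quadrics $w_j=q_j(\zeta)$.
Hence $\ell$ lies on them too.
Parametrize $\ell$ by $\tau\mapsto(z+\tau v,\,q(z)+\tau v')$.
The coefficient of $\tau^2$ in the identity $q_j(z+\tau v)=q_j(z)+\tau v'_j$ shows that $q_j(v)=0$ for all $j$.
Furthermore $v\neq 0$, because the points $\sigma(z)$ are distinct.
Thus $[v]\in V(\overline{k})$.

Finally, the group $\mathrm{Gal}(\overline{k}/kK)$ preserves $Z$, so it preserves $\ell$ and fixes $[v]$.
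Therefore $[v]\in V(kK)\subset V(F)$, against the hypothesis.
\end{proof}

\section{Rational points over the function field of $E\times E$}\label{section POINTS}

This section is a projective version of the argument of Kim and Roush \cite{KR} (see also \cite{E}).
As in their work, pairs of integers are represented by points of an elliptic curve over a function field, a device going back to Denef \cite{De}, and multiplication is expressed by the solubility of a conic.

Let $E\subset\PP^2$ be the elliptic curve $y^2=x^3+x+1$.
Its $j$-invariant $6912/31$ is not an algebraic integer, so $\mathrm{End}(E)=\ZZ$.
Put $L=\CC(E\times E)$ and $L_0=\QQ(E\times E)$, and view the two projections as points $p_1,p_2\in E(L_0)$.
A rational map $E\times E\dashrightarrow E$ is a homomorphism followed by a translation.
Hence every $P\in E(L)$ can be written uniquely as
\[
P=m_1p_1+m_2p_2+\gamma,\qquad m_1,m_2\in\ZZ,\quad \gamma\in E(\CC).
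\]
We call $(m_1,m_2)$ the \emph{type} of $P$, and we write $P\parallel Q$ if the types of $P$ and $Q$ are linearly dependent.

Regard $x$ as a morphism $(x_0:x_1)\colon E\longrightarrow\PP^1$, with $x=x_1/x_0$.
Let $\mathcal{C}\subset E\times E\times\PP^2$ be the closed subscheme of triples $(P,Q,w)$ such that
\begin{equation}\label{equation CONIC}
x_0(P)x_0(Q)\,w_0^2=x_1(P)x_0(Q)\,w_1^2+x_0(P)x_1(Q)\,w_2^2.
\end{equation}

\begin{lemma}\label{lemma CONIC}
Let $P,Q\in E(L)$.
There exists $w\in\PP^2(L)$ with $(P,Q,w)\in\mathcal{C}(L)$ if and only if $P\parallel Q$.
\end{lemma}
\begin{proof}
Suppose first that $x(P)$ or $x(Q)$ equals $0$ or $\infty$.
Then one of the two points is constant, so $P\parallel Q$.
Also, one coefficient of (\ref{equation CONIC}) vanishes, so a coordinate point of $\PP^2$ is a solution.

In the remaining cases $\alpha:=x(P)$ and $\beta:=x(Q)$ belong to $L^*$, and the equation reads
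\[
w_0^2-\alpha w_1^2=\beta w_2^2.
\]
If $P\parallel Q$, the morphism $(P,Q)\colon E\times E\longrightarrow E\times E$ has image of dimension at most one.
So $\CC(\alpha,\beta)\subset L$ has transcendence degree at most one, and the conic has a point over it by Tsen's theorem.

Otherwise $(P,Q)$ is an isogeny followed by a translation, so it is surjective and \'etale.
The function $x$ is a local parameter at the point $(0,1)\in E$.
Hence $\alpha$ and $\beta$ are local coordinates at some point of $E\times E$, and $L$ embeds in $\CC((\alpha))((\beta))$.
Since $\alpha$ is not a square in $\CC((\alpha))$, the element $w_0^2-\alpha w_1^2$ is non-zero and of even $\beta$-adic valuation unless $w_0=w_1=0$.
On the other hand, $\beta w_2^2$ has odd valuation unless $w_2=0$.
So there is no solution.
\end{proof}

\begin{proposition}\label{proposition QUADRICS}
There are an integer $N\geq 2$ and an algorithm which attaches to each $a\in\NN$ finitely many quadratic forms in $N$ variables over $L_0$, whose zero locus $V_a$ satisfies
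\[
V_a(L)\neq\emptyset\iff a\in\Halt.
\]
\end{proposition}
\begin{proof}
By the theorem of Davis, Putnam, Robinson and Matiyasevich (see \cite{Da}), there is a polynomial $f$ with integer coefficients such that $a\in\Halt$ if and only if $f(a,\cdot)$ has a zero in integers.
We introduce one unknown for each step in the evaluation of $f$.
This gives a fixed finite system $\mathcal{S}$ of equations in unknowns $n_0,\ldots,n_l$, each of one of the forms
\[
n_i=1,\qquad n_i+n_j=n_h,\qquad n_in_j=n_h,
\]
such that $a\in\Halt$ if and only if $\mathcal{S}$ has an integer solution with $n_0=a$.

Consider the following conditions on points $P_0,Q_0,\ldots,P_l,Q_l\in E(L)$:
\begin{itemize}
\item[(a)] $P_i\parallel p_1$, $\;Q_i\parallel p_2$ and $(P_i+Q_i)\parallel(p_1+p_2)$ for every $i$;
\item[(b)] $P_i=p_1$ for each equation $n_i=1$ of $\mathcal{S}$;
\item[(c)] $P_i+P_j=P_h$ for each equation $n_i+n_j=n_h$ of $\mathcal{S}$;
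\item[(d)] $(P_i+p_2)\parallel(P_h+Q_j)$ for each equation $n_in_j=n_h$ of $\mathcal{S}$;
\item[(e)] $P_0=a\,p_1$.
\end{itemize}
Condition (a) says that $P_i$ and $Q_i$ have types $(n_i,0)$ and $(0,n_i)$ for some integer $n_i$.
Then (d) says that $(n_i,1)$ and $(n_h,n_j)$ are linearly dependent, that is $n_in_j=n_h$.
So a solution of (a)--(e) yields a solution of $\mathcal{S}$ with $n_0=a$.
Conversely, from such a solution of $\mathcal{S}$ we obtain the solution $P_i=n_ip_1$, $Q_i=n_ip_2$ of (a)--(e).

For each condition of the form $P\parallel Q$ we introduce a new factor $\PP^2$ with coordinate $w$, and we replace the condition by $(P,Q,w)\in\mathcal{C}$.
Addition on $E$ is a morphism.
Hence (a)--(d) now define a closed subscheme $V'$ of a product of projective planes over $L_0$, which does not depend on $a$.
Let $V_a\subset V'$ be defined by (e).
By Lemma \ref{lemma CONIC}, we have $V_a(L)\neq\emptyset$ if and only if $a\in\Halt$.

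Fix $d\geq 1$ such that $V'$ is cut out by forms of multidegree $(d,\ldots,d)$, and embed the product of planes in $\PP^{N-1}$ by the monomials of this multidegree.
The image is an intersection of quadrics, and $V'$ is a linear section of it.
Condition (e) is given by two linear forms on one of the planes, and they can be computed from $a$ through the group law.
After multiplication by all the monomials of complementary multidegree, they become linear forms on $\PP^{N-1}$.
Replacing every linear equation by its square changes no field-valued point of $V_a$, and gives the required quadratic forms.
\end{proof}

\section{Degree of irrationality of towers}\label{section TOWERS}

We first construct one step of the tower.
Let $S\subset\PP^e$, $K$, $y$, $q_1,\ldots,q_c$, $V$ and $M$ be as in Section \ref{section TRACES}.

\begin{proposition}\label{proposition CONSTRUCTION}
Let $\delta\geq N+3$ and $\mu\geq 1$.
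There are an irreducible polynomial $\Phi\in K[z_1,\ldots,z_N]$ and a smooth projective variety $X\longrightarrow S$, whose function field is that of the hypersurface $\{\Phi=0\}\subset\Aff^N_K$, such that
\begin{itemize}
\item[(i)] $\Phi$ is a polynomial of degree at most $\delta$ in $z_1,\ldots,z_N,q_1(z),\ldots,q_c(z)$, with coefficients in $K$;
\item[(ii)] the origin is a smooth $K$-point of $\{\Phi=0\}$;
\item[(iii)] $X$ is $(\mu,\delta-N-2)$-positive over $S$.
\end{itemize}
If $S$ is defined over $\QQ$ and the $q_j$ have coefficients in $\QQ(S)$, then $\Phi$ and $X\longrightarrow S$ can be found algorithmically over $\QQ$.
\end{proposition}
\begin{proof}
Let $D$ be the divisor cut on $S$ by the hyperplane at infinity.
Let $S^\circ\subset S\smallsetminus D$ be a dense open set on which the coefficients of the $q_j$ are regular, and put $U=S^\circ\times(\Aff^N\smallsetminus\{0\})$.
Here $z_1,\ldots,z_N$ are the coordinates of $\Aff^N$, and $u$ is defined by (\ref{equation U}).
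On $U$ we have the projection $\pi$ to $S$ and the morphisms
\[
g=(1:z_1:\cdots:z_N),\qquad h=(1:u_1:\cdots:u_M),\qquad h'=(u_1:\cdots:u_M).
\]
Resolving the singularities of the closure of the image of $(\pi,g,h,h')$, we obtain a smooth projective variety $W$ which contains $U$ as a dense open set and to which the four morphisms extend.

Let $H_g$ and $H$ be the pullbacks under $g$ and $h$ of the hyperplanes at infinity.
They are the least effective divisors bounding the poles of all the $z_i$, respectively of all the $u_i$.
So $H-H_g$ is effective, and both divisors are supported outside $U$.
Let $H'$ be the pullback under $h'$ of the hyperplane class.

Set $b=\mu+\dim S+1$ and consider the polynomials
\begin{equation}\label{equation PHI}
\Phi=\sum_{1\leq|I|\leq\delta}a_I(y)\,u^I,
\end{equation}
where $u^I$ runs over the monomials in $u_1,\ldots,u_M$ and the $a_I$ are complex polynomials of degree at most $b$.
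Their span is generated by the products of a monomial of degree at most $b$ in $y$, one of the $u_i$, and a monomial of degree at most $\delta-1$ in $u$.
Hence they define a base point free subsystem of
\[
\big|\,b\,\pi^*D+H'+(\delta-1)H\,\big|,
\]
and the member corresponding to $\Phi$ restricts on $U$ to the divisor of $\Phi$.
This divisor class is nef and big, because $(\pi,h)$ is birational onto its image.

By Bertini's theorem we can choose $\Phi$ so that
\begin{equation}\label{equation CHOICE}
\begin{array}{l}
\text{the corresponding divisor $X\subset W$ is smooth, and}\\
\text{the linear part of $\Phi\in K[z]$ is non-zero.}
\end{array}
\end{equation}
A nef and big divisor on a smooth projective variety of dimension at least two is connected, so $X$ is irreducible.
The polynomial $\Phi\in K[z]$ is not constant, and the origin has codimension $N\geq 2$ in $\Aff^N_K$.
Therefore $X$ meets $U$ and dominates $S$, the polynomial $\Phi$ is irreducible in $K[z]$, and $\CC(X)$ is the function field of $\{\Phi=0\}$.
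Assertion (i) is clear, and (ii) follows from $\Phi(0)=0$ and (\ref{equation CHOICE}).

We turn to (iii), and we put $r=\delta-N-2$.
The morphism $(\pi,g)\colon W\longrightarrow S\times\PP^N$ is birational and is an open immersion on $U$.
Hence
\[
K_W\sim\pi^*K_S-(N+1)H_g+R_W,
\]
where $R_W$ is effective and supported outside $U$.
Moreover $K_S+(\dim S+1)D\sim R_S$, where $R_S$ is the ramification divisor of a finite linear projection of $S$ onto $\PP^{\dim S}$.
It follows that
\[
K_W+X\sim\mu\,\pi^*D+rH+\big(H'+\pi^*R_S+R_W+(N+1)(H-H_g)\big).
\]
The class $H'$ is base point free.
The other three terms in parentheses are effective divisors which do not contain $X$, since $X$ dominates $S$ and meets $U$.
For the same reason $X$ is not contained in $\pi^*D$ or in $H$.
By adjunction there is a non-zero form $\omega$ of top degree on $X$ with
\[
\mathrm{div}(\omega)\geq(\mu\,\pi^*D+rH)_{|X}.
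\]
If $\deg a\leq\mu$ and $\deg G\leq r$, the poles of $a(y)G(u)$ are bounded by $\mu\,\pi^*D+rH$.
This proves (iii).

Finally, suppose that the data are defined over $\QQ$.
The variety $W$ is computed by elimination and constructive resolution of singularities \cite{BM}.
Condition (\ref{equation CHOICE}) holds on a dense Zariski open subset of the affine space of coefficients of (\ref{equation PHI}), and it can be tested by the Jacobian criterion.
So we run through the rational points of this affine space until the test succeeds.
\end{proof}

A point of $V$ gives a map of small degree.

\begin{lemma}\label{lemma PROJECTION}
Let $X$ be as in Proposition \ref{proposition CONSTRUCTION}.
Let $K'$ be a finite extension of $K$, inside an algebraic closure of $\CC(X)$, such that $V(K')\neq\emptyset$.
Then $K'\,\CC(X)$ has degree at most $\delta$ over a purely transcendental extension of $K'$.
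\end{lemma}
\begin{proof}
Let $v\in(K')^N$ be a non-zero vector with $q_j(v)=0$ for all $j$.
Each $q_j(z+\tau v)$ has degree at most one in $\tau$, so $\Phi(z+\tau v)$ has degree at most $\delta$ in $\tau$.
Choose $K'$-linear coordinates $z'_1,\ldots,z'_N$ in which $v$ is the last basis vector.
Then $\Phi$ has degree at most $\delta$ in $z'_N$.

The field $K'\,\CC(X)=K'(z'_1,\ldots,z'_N)$ has transcendence degree $N-1$ over $K'$.
If $z'_1,\ldots,z'_{N-1}$ were algebraically dependent over $K'$ in this field, then $z'_N$ would be transcendental over $K'(z'_1,\ldots,z'_{N-1})$.
In that case a generically finite cover of $X$ would be ruled, which is impossible because $X$ is of general type.
So they are independent, and $\Phi=0$ is a non-trivial equation of degree at most $\delta$ for $z'_N$ over $K'(z'_1,\ldots,z'_{N-1})$.
\end{proof}

We shall also use the Lang--Nishimura lemma (see \cite[Theorem 3.6.11]{P2}).
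It asserts that if $T$ is an integral variety over a field $K$ with a smooth $K$-point, and a proper $K$-scheme has a point over $K(T)$, then it has a point over $K$.

\begin{proof}[Proof of Theorem \ref{theorem TOWER}]
Put $r=\delta-N-2\geq 1$ and
\[
\mu=(2r+2)^s=(2\delta-2N-2)^s.
\]
Starting from $X_0=B$, we build a tower
\[
X=X_s\longrightarrow X_{s-1}\longrightarrow\cdots\longrightarrow X_0=B.
\]
Here $X_j$ is obtained by applying Proposition \ref{proposition CONSTRUCTION} to $S=X_{j-1}$, to the integers $\delta$ and $\mu$, and to the given quadratic forms, viewed over $\CC(X_{j-1})\supset K$.
Then $X$ is of general type and has dimension $\dim B+s(N-1)$.
The last assertion of the theorem follows from that of the proposition.
We write $K_j=\CC(X_j)$.

Assume that $V(K)\neq\emptyset$.
By Lemma \ref{lemma PROJECTION}, for each $j$ there is a dominant rational map $X_j\dashrightarrow X_{j-1}\times\PP^{N-1}$ of degree at most $\delta$.
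Hence $\irr(X_j)\leq\delta\,\irr(X_{j-1})$, and (1) follows.

Assume instead that $V(K)=\emptyset$.
By Proposition \ref{proposition CONSTRUCTION}(ii), the field $K_j$ is the function field of a $K_{j-1}$-variety with a smooth rational point.
The Lang--Nishimura lemma and induction give $V(K_j)=\emptyset$ for all $j$.
Let $e\geq 0$ and $F=\CC(X\times\PP^e)$.
One more application of the same lemma gives $V(F)=\emptyset$.

Suppose that $F$ has a subfield $k$, purely transcendental over $\CC$, with $[F:k]<\mu$.
Then $[kK_{j-1}:k]<\mu$ for every $j$.
So Theorem \ref{theorem ONE STEP} applies to each step $X_j\longrightarrow X_{j-1}$, always with the same fields $k\subset F$, and we obtain
\[
[F:k]\geq\prod_{j=1}^s[kK_j:kK_{j-1}]\geq(2r+2)^s=\mu.
\]
This is a contradiction.
Thus $\irr(X\times\PP^e)\geq\mu$ for all $e$, which is (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem GAP}]
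Let $N$ and $V_a$ be as in Proposition \ref{proposition QUADRICS}, and let
\[
B=E\times E\times\PP^{\,n-2-s(N-1)}.
\]
As $E$ is a double cover of $\PP^1$, we have $\irr(B)\leq 4$.
The field $\CC(B)$ is purely transcendental over $L$.
So $V_a$ has a point over $\CC(B)$ if and only if it has one over $L$, that is if and only if $a\in\Halt$.
It suffices to take as $X_a$ the variety which Theorem \ref{theorem TOWER} attaches to $B$ and to the quadratic forms defining $V_a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem APPROXIMATION}]
In Theorem \ref{theorem GAP} take $\delta=4N+4$, so that $2\delta-2N-2=\frac{3}{2}\delta$.
Fix $\varepsilon>0$ with $\delta^\varepsilon<\frac32$.
Given $C$, choose $s$ so large that
\begin{equation}\label{equation GAP}
C\,(4\,\delta^s)^{1+\varepsilon}<\left(\tfrac32\,\delta\right)^s,
\end{equation}
and let $n\geq 2+s(N-1)$.
Suppose that there is an algorithm $A$ as in the statement, for either of the two invariants.
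In both cases it satisfies
\[
A(X)\leq\irr(X)\qquad\text{and}\qquad\sirr(X)\leq C\cdot A(X)^{1+\varepsilon}.
\]
If $a\in\Halt$, then $A(X_a)\leq 4\,\delta^s$.
If $a\notin\Halt$, then $C\cdot A(X_a)^{1+\varepsilon}\geq(\frac32\delta)^s$, and (\ref{equation GAP}) forces $A(X_a)>4\,\delta^s$.
Comparing $A(X_a)$ with $4\,\delta^s$ would therefore decide whether $a\in\Halt$, which is impossible.
\end{proof}

\begin{remark}
The same gap affects proofs as well as algorithms.
Let $\delta$, $s$ and $n$ be as in the last proof, and let $\mathcal{T}$ be a consistent, recursively axiomatized extension of ZFC.
Then there is an $a\in\NN$ such that $\irr(X_a)\geq(\frac32\delta)^s$, while $\mathcal{T}$ does not even prove that $\irr(X_a)>4\,\delta^s$.

Indeed, for $a\in\Halt$ the theory proves that $a\in\Halt$, and hence that $\irr(X_a)\leq 4\,\delta^s$.
Suppose that it proved the opposite inequality for every $a\notin\Halt$.
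Then a search through its proofs would decide the halting problem.
\end{remark}

\begin{remark}
The lower bound in Theorem \ref{theorem TOWER} is close to the truth when $\delta$ is large.
Each polynomial $\Phi$ has degree at most $2\delta$ in $z$, so linear projections give $\irr(X)\leq(2\delta)^s\,\irr(B)$ in all cases.
\end{remark}

\begin{example}
Let $B=\PP^2$ and $K=\CC(t_1,t_2)$, and let $V\subset\PP^2_K$ be the conic $z_1^2=t_1z_2^2+t_2z_3^2$.
It has no $K$-point, as in the proof of Lemma \ref{lemma CONIC}.
For $\delta\geq 6$, Theorem \ref{theorem TOWER} gives a variety $X$ of general type and of dimension $2s+2$ with
\[
\sirr(X)\geq(2\delta-8)^s.
\]
On the other hand, $V$ has a point over the rational field $K(\sqrt{t_1})$.
Since $V(\CC(X))=\emptyset$, the field $\CC(X)(\sqrt{t_1})$ is the function field of a double cover $X'$ of $X$.
Applying Lemma \ref{lemma PROJECTION} with $K'=K_{j-1}(\sqrt{t_1})$ at the $j$-th step, we get $\irr(X')\leq\delta^s$.
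Taking $\delta\geq 9$ and letting $s$ grow, we see that the degree of irrationality can increase by an arbitrarily large factor when a variety of general type is divided by an involution.
\end{example}

\end{document}
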